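# A one-dimensional proof of finite-time degeneration for Teichmüller harmonic map flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson and Rupflin showed that Teichmüller harmonic map flow degenerates in finite time if the image of a thin collar is stretched at the rate $\ell^{-(1+\delta)/4}$, where $\ell$ is the length of the central geodesic. We derive this from a single inequality, proved by calculus in one variable. No small-energy estimate or decomposition into bubble regions is used. The proof improves the rate to $\ell^{-1/4}(\log 1/\ell)^{(1+\delta)/4}$, and it also gives their criterion for the rescaled flow. The original statement omits a non-collapsing condition on the target. We show that the original proof relies on this condition and that the statement is false without it.

## 1. Introduction

### 1.1 Setting

Let $M$ be a closed oriented surface of genus at least $2$, or a cylinder. Let $N$ be a complete Riemannian manifold with sectional curvature $K_N\le\kappa$, where we may take $\kappa>0$. Teichmüller harmonic map flow [RT1, R1] evolves a map $u\colon M\to N$ and a hyperbolic metric $g$ by

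$$\partial_tu=\tau_g(u),\qquad \partial_tg=\tfrac{\eta^2}{4}P_g(\operatorname{Re}\Phi(u,g)).\tag{1}$$

Here $\tau_g$ is the tension field, $\Phi$ is the Hopf differential, and $\eta>0$ is fixed. The operator $P_g$ is the $L^2$ projection onto the real parts of holomorphic quadratic differentials. Its version for the cylinder is recalled in §2.

Weak solutions on $[0,T)$ are understood as in [RR]. Thus $g$ is Lipschitz in time, $u$ is locally in time of class $H^1$, the image of $u(t)$ is bounded for almost every $t$, and the energy inequality holds. When the Dirichlet energy satisfies $E(u,g)\le E_0$, that inequality gives

$$\int_0^T\|\tau_g(u)\|_{L^2(M,g)}^2\,dt<\infty,\tag{2}$$

which is all we use of it. A solution is *maximal* if $T=\infty$ or $\inf_{t<T}\operatorname{inj}(M,g(t))=0$.

A simple closed geodesic of length $\ell$ has a collar $\mathcal C=(-X,X)\times S^1$ on which

$$g=w^{-2}(ds^2+d\theta^2),\qquad w(s)=\frac{2\pi}{\ell}\cos\frac{\ell s}{2\pi},\qquad X=\frac{2\pi}{\ell}\Big(\frac\pi2-\arctan\beta\Big).$$

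On a closed surface $\beta=\sinh(\ell/2)$. On the cylinder the collar is the whole interior and $\beta=\ell/d$, where $d>0$ is a fixed parameter of the flow. The stretching of the collar is measured by

$$\mathscr L=\frac1{2\pi}\int_{\mathcal C}|u_s|\,d\theta\,ds.$$

### 1.2 The known result, and a necessary correction

The main theorem of Robertson and Rupflin [RR, Theorem 1.1] says that $T<\infty$ if $\ell$ stays below a threshold $\bar\ell$ and

$$\mathscr L\ge c_0\,\ell^{-(1+\delta)/4}\tag{3}$$

at all times when the tension is small. I know of no other proof. Later work on necks in degenerating cylinders [R2, LLZ] rests on the same kind of small-energy estimates as [RR].

In [RR] the threshold is said to depend on $N$ only through $\kappa$. In that form the statement is false: §6 gives stationary counterexamples. The missing hypothesis is that, for some $a\in(0,1]$, every smooth loop $\gamma\colon S^1\to N$ satisfies

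$$\int_{S^1}|\gamma'|^2<a\quad\Longrightarrow\quad\int_{S^1}|\nabla_\theta\gamma'|^2\ge a\int_{S^1}|\gamma'|^2.\tag{P}$$

Two further facts are proved in §6.

- Condition (P) holds whenever $N$ has positive injectivity radius, and so for every compact $N$.
- Condition (P) is a special case of the decay estimate [RR, Lemma 2.3] on which the original proof rests.

Assuming (P) therefore loses no target, and no uniformity of constants, for which that proof is valid.

### 1.3 Results

**Theorem 1.** *Let $N$ be complete, with $K_N\le\kappa$, and satisfy* (P). *Given $E_0,c_0,\delta>0$, there is $\bar\ell>0$, depending only on $E_0,c_0,\delta,\kappa,a$ and the genus (or $d$), with the following property.*

*Let $(u,g)$ be a weak solution of* (1) *on $[0,T)$ with $E\le E_0$. Let $\ell(t)$ and $\mathscr L(t)$ refer to the geodesic homotopic to a fixed homotopically non-trivial simple closed curve. Suppose there are $\varepsilon_1>0$ and $T_1<T$ such that for all $t\in[T_1,T)$:*

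1. *$\ell(t)\le\bar\ell$;*
2. *if $\|\tau_g(u)(t)\|_{L^2(M,g)}\le\varepsilon_1$, then $\mathscr L\ge c_0\,\ell^{-1/4}(\log 1/\ell)^{(1+\delta)/4}$.*

*Then $T<\infty$. In particular, a maximal solution with these properties degenerates in finite time.*

Since $\ell^{-\delta}\ge c(\delta)(\log1/\ell)^{1+\delta}$ for $\ell<1$, this includes the rate (3).

Put $\ell_0=1/e$ for closed surfaces and $\ell_0=\min(1/e,d)$ for the cylinder. The quantity that drives $\ell$ to zero is

$$I=\ell\int_{\mathcal C}w^2\big(|u_s|^2-|u_\theta|^2\big)\,d\theta\,ds.$$

Theorem 1 follows from one inequality, which does not involve the flow.

**Theorem 2.** *Let $N$ be as in Theorem 1 and let $\ell\le\ell_0$. Every $u\in H^2_{\rm loc}(\mathcal C,N)$ with energy at most $E_0$ satisfies*

$$I\ \ge\ c\,\ell\,\mathscr L^4-C\big(1+\|\tau_g(u)\|^2_{L^2(\mathcal C,g)}\big)\log\frac1\ell,$$

*where $c,C>0$ depend only on $E_0,\kappa,a$.*

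### 1.4 What is new

The proof in [RR] has four stages before the final integration in time.

1. It quotes, without proof, the two-dimensional small-energy theory: an $H^2$ estimate and the resulting decay of angular energy.
2. It surrounds the high-energy set by intervals of variable width, and compares the conformal factor across each of them.
3. It estimates the Hopf differential on each interval from an endpoint, which gives a first lower bound for $I$.
4. It makes a further thick–thin decomposition at a scale depending on $\delta$, which gives a second lower bound.

Here stage 1 is replaced by an elementary lemma on ordinary differential inequalities, proved in full. The point is that the angular energy satisfies a useful differential inequality even on circles that pass through bubbles. Stages 2 and 3 are replaced by a three-line pointwise bound, so only the measure of the exceptional set matters. Stage 4 is replaced by Cauchy–Schwarz. The two lower bounds merge into Theorem 2, and the improved rate comes with it.

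Several ingredients have precedents. Differential inequalities for the angular energy are classical in regions of small energy [Pa, LW, HRT]. A one-sided form of Lemma 3 appears in [R2, §2]. The Taylor expansion in Lemma 4 is a one-dimensional form of the Heinz trick of working at a maximum point. Inequality (12) is Carlson's inequality [Ca], with Hardy's proof [Ha]. The integration in time follows the idea of [RR].

## 2. Background

For $\ell\le\ell_0$ we have $\beta\le1$. The formulas for $w$ and $X$ then give

$$\frac{\pi^2}{2\ell}\le X\le\frac{\pi^2}{\ell},\qquad |w'|\le1,\qquad \frac2\pi\,(X-|s|)\le w(s)\le\frac{2\pi}{\ell}.\tag{4}$$

We use two standard facts about the flow. Both are also taken as background in [RR], and neither enters the proof of Theorem 2.

**Evolution of length.** At almost every time at which $\ell\le\ell_0$,

$$\Big|\frac{d}{dt}\log\frac1\ell-\frac{\eta^2}{16\pi^3}\,I\Big|\le C\eta^2E_0\,\ell,\tag{5}$$

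where $C$ depends only on the genus, or on $d$. For closed surfaces this is [RT2, Lemmas 2.2 and 2.3]. It is a statement about the projection $P_g$ and does not involve the geometry of $N$.

For the cylinder it is a direct computation. If $\partial_tg=\operatorname{Re}(\phi\,d\zeta^2)$ with $\zeta=s+i\theta$, then the first variation of the length of the geodesic $\{s=0\}$ gives

$$\frac d{dt}\log\frac1\ell=\frac{\pi}{\ell^2}\int_{S^1}\operatorname{Re}\phi(0,\theta)\,d\theta.\tag{6}$$

On the cylinder, the range of $P_g$ is the orthogonal sum of the line spanned by $\operatorname{Re}(d\zeta^2)$ and a space of Lie derivatives of $g$ [R1, §2]. The latter do not change $\ell$. So (6) applies with the constant $\phi=\eta^2I/(8\pi\ell\int w^2ds)$. Since $\int w^2ds=4\pi^4\ell^{-3}+O(1)$ and $|I|\le8\pi^2E_0/\ell$, this gives (5).

**Regularity.** For almost every $t$, the map $u(t)$ is $H^2_{\rm loc}$ in the interior of $M$. Indeed, in conformal coordinates it solves an equation $-\Delta u=\Omega\cdot\nabla u+f$, with $\Omega$ antisymmetric, $|\Omega|\le C|\nabla u|$ and $f\in L^2$. By [ST, Theorem 1.1], $H^1$ solutions of such an equation lie in $W^{2,r}_{\rm loc}$ for all $r<2$. Hence $\nabla u\in L^4_{\rm loc}$, and so $\Delta u\in L^2_{\rm loc}$.

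We use this fact only qualitatively. It is not needed for solutions that are smooth at almost every time.

## 3. Proof of Theorem 2

In this section $c,C>0$ depend only on $E_0,\kappa,a$. Let $\tau=\nabla_su_s+\nabla_\theta u_\theta=w^{-2}\tau_g(u)$ be the flat tension. Define functions of $s$ by

$$p=\int_{S^1}|u_s|^2,\qquad q=\int_{S^1}|u_\theta|^2,\qquad \psi=p-q,\qquad h=\int_{S^1}|\tau|^2,\qquad D=\int_{S^1}|\nabla_\theta u_\theta|^2.$$

Put $\Lambda=(1+\|\tau_g(u)\|^2_{L^2(\mathcal C,g)})^{1/2}$, which we may assume finite. With integrals over $(-X,X)$,

$$\int(p+q)\le2E_0,\qquad\int w^2h\le\Lambda^2,\qquad\mathscr L\le\int\sqrt p,\qquad I=\ell\int w^2\psi.$$

### 3.1 Two identities on circles

Differentiate under the integral sign, use $\nabla_su_\theta=\nabla_\theta u_s$, and integrate by parts in $\theta$. This gives

$$\psi'=2\int_{S^1}\langle\tau,u_s\rangle,\tag{7}$$

$$\tfrac12q''=\int_{S^1}\Big(|\nabla_su_\theta|^2+|\nabla_\theta u_\theta|^2-\langle\tau,\nabla_\theta u_\theta\rangle-\langle R(u_s,u_\theta)u_\theta,u_s\rangle\Big).\tag{8}$$

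For (8) we also used $\nabla_s\nabla_su_\theta=\nabla_\theta(\tau-\nabla_\theta u_\theta)+R(u_s,u_\theta)u_s$.

Maps in $H^2_{\rm loc}$ are continuous and lie in $W^{1,4}_{\rm loc}$. Both identities therefore extend to them, in the sense of distributions, by smooth approximation. In particular $\psi\in W^{1,1}_{\rm loc}$ and $q\in W^{2,1}_{\rm loc}$. Likewise (P) extends to $H^2$ loops.

The oscillation of a function on a circle is at most half its total variation, so $\max_\theta|u_\theta|^2\le q/2\pi+\sqrt{qD}$. Hence (8) and Young's inequality give, almost everywhere,

$$\begin{aligned}q''&\ge2D-2\sqrt{hD}-2\kappa p\Big(\frac q{2\pi}+\sqrt{qD}\Big)\\&\ge D-2h-(\kappa p+2\kappa^2p^2)\,q.\end{aligned}\tag{9}$$

No smallness has been assumed.

**Lemma 3.** *We have $w|\psi|\le C\Lambda$ on $(-X,X)$.*

*Proof.* By (4), the mean value of $w|\psi|$ is at most $4E_0/\pi$. By (4) and (7), $|(w\psi)'|\le|\psi|+2w\sqrt{hp}$. So the total variation of $w\psi$ is at most $2E_0+2\Lambda\sqrt{2E_0}$. ∎

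### 3.2 A lemma in one variable

**Lemma 4.** *Let $\mu,B,Q>0$ and $0<\varepsilon\le\frac12$. Let $J$ be a compact interval, and let $y\in W^{2,1}(J)$ satisfy $\int_J\max(y,0)\le Q$. Suppose that, almost everywhere,*

$$y''\ge\mu^2y\ \text{ where }y\le2\varepsilon,\qquad y''\ge-By^3\ \text{ where }y>2\varepsilon.$$

*Then for $0<\lambda<1$,*

$$|\{y>\lambda\}|\le\frac Q\varepsilon+\frac{2(Q\sqrt B+3)}{\mu}\log\frac1\lambda.$$

*Proof.* Let $U$ be a component of $\{y>\varepsilon\}$ containing neither endpoint of $J$. Then $y=\varepsilon$ at both ends of $U$. Let $m=y(s_0)$ be the maximum of $y$ on $U$. Since $y$ cannot be convex on $U$, we have $m>2\varepsilon$.

Now $y'(s_0)=0$ and $y''\ge-Bm^3$ on $U$, so

$$y(s)\ge m-\tfrac12Bm^3(s-s_0)^2\qquad\text{on }\overline U.$$

The right side is at least $m/2>\varepsilon$ when $|s-s_0|\le1/(m\sqrt B)$. So $U$ contains all such $s$, and $\int_Uy\ge1/\sqrt B$. It follows that $\{y>\varepsilon\}$ has at most $Q\sqrt B+2$ components. Its measure is at most $Q/\varepsilon$.

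The rest of $J$ consists of at most $Q\sqrt B+3$ intervals $[s_1,s_2]$, on which $y\le\varepsilon$ and $y''\ge\mu^2y$. On each of them

$$y(s)\le\varepsilon\big(e^{-\mu(s-s_1)}+e^{-\mu(s_2-s)}\big),$$

because the left side minus the right side is non-positive at the ends and convex wherever it is positive. Thus $y>\lambda$ only within distance $\mu^{-1}\log(1/\lambda)$ of $s_1$ or $s_2$. ∎

### 3.3 The angular energy is small off a short set

**Lemma 5.** *There is a measurable set $S\subset(-X,X)$ with*

$$|S|\le C\Lambda\log\frac1\ell\qquad\text{and}\qquad w^2q\le C\Lambda^2\ \text{ off }S.$$

*If $u$ is harmonic, then moreover $q\le\ell^2$ off $S$.*

*Proof.* Put $\mu=\sqrt{a/2}$. Fix $\varepsilon>0$ with $3\varepsilon<a$ and $4\kappa\varepsilon+32\kappa^2\varepsilon^2\le\mu^2$.

Let $J=\{|s|\le X-A\Lambda\}$, where the constant $A\ge2$ is chosen below. If $X\le A\Lambda$, take $S=(-X,X)$. Otherwise $J$ is a compact interval, and $w\ge A\Lambda/2\ge1$ on $J$ by (4).

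To remove the tension from (9), define on $J$

$$v(s)=\frac1\mu\int_Je^{-\mu|s-x|}h(x)\,dx,\qquad\text{so that}\qquad v\ge0,\quad v''=\mu^2v-2h.$$

For $s,x\in J$ we have $w(s)\le w(x)+|s-x|\le(1+|s-x|)\,w(x)$. Hence

$$w^2v\le C\int w^2h\le C\Lambda^2\quad\text{on }J,\tag{10}$$

with $C$ independent of $A$. By (10) and Lemma 3, we can fix $A=A(E_0,\kappa,a)$ so large that $v\le\varepsilon$ and $|\psi|\le\varepsilon$ on $J$.

Let $y=q-v$. Then $q\le y+\varepsilon$ and $p\le y+2\varepsilon$, and (9) becomes

$$y''\ge D-(\kappa p+2\kappa^2p^2)\,q-\mu^2v.$$

- Where $y\le2\varepsilon$, we have $q<a$ and $p\le4\varepsilon$. Then (P) gives $D\ge2\mu^2q$, so $y''\ge\mu^2q-\mu^2v=\mu^2y$.
- Where $y>2\varepsilon$, we have $p,q,v\le2y$. So $y''\ge-C(y+y^2+y^3)\ge-By^3$, with $B=B(\kappa,a)$.

Also $\int_J\max(y,0)\le\int q\le2E_0$. Lemma 4 now gives $|\{y>\ell^2\}|\le C\log(1/\ell)$.

Let $S$ be the union of this set and the complement of $J$, which has measure $2A\Lambda$. Off $S$ we have $q\le v+\ell^2$, so $w^2q\le C\Lambda^2$ by (10) and (4). If $u$ is harmonic, then $v=0$. ∎

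### 3.4 Conclusion of the proof

Let $G=(-X,X)\setminus S$ and $W=\int_Gw^2p$. By Lemma 3 and (4), $\ell w^2|\psi|\le C\Lambda$ everywhere. Together with Lemma 5 and $\ell X\le\pi^2$, this gives

$$\begin{aligned}I&=\ell W-\ell\int_Gw^2q+\ell\int_Sw^2\psi\\&\ge\ell W-C\Lambda^2-C\Lambda|S|\ \ge\ \ell W-C\Lambda^2\log\frac1\ell.\end{aligned}\tag{11}$$

For every $r>0$, Cauchy–Schwarz and the lower bound for $w$ in (4) give

$$\Big(\int_G\sqrt p\Big)^2\le\int\frac{ds}{r^2+w^2}\cdot\int_G(r^2+w^2)\,p\le\frac{\pi^2}{2r}\,(2E_0r^2+W).$$

Taking the infimum over $r$, we obtain

$$\Big(\int_G\sqrt p\Big)^4\le2\pi^4E_0W.\tag{12}$$

On $S$ we simply use $(\int_S\sqrt p)^2\le2E_0|S|$. Since $\ell|S|\le2\pi^2$, it follows that

$$\ell\mathscr L^4\le C\ell W+C\ell|S|^2\le C\ell W+C\Lambda\log\frac1\ell.$$

Combining this with (11) proves Theorem 2. ∎

## 4. Proof of Theorem 1

From now on $c,C$ may also depend on the genus or on $d$. Take $\bar\ell\le\ell_0$. On $[T_1,T)$ put

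$$F=\log\log\frac1\ell\ge0,\qquad k=\|\tau_g(u)\|^2_{L^2(M,g)},\qquad \mathcal G=\{t:k(t)\le\varepsilon_1^2\}.$$

The function $F$ is locally Lipschitz. By (2), $k$ is integrable, so the complement of $\mathcal G$ has finite measure. It remains to show that $\mathcal G$ has finite measure too.

By (5) and Theorem 2, for almost every $t$,

$$\eta^{-2}F'\ge c\,\frac{\ell\mathscr L^4}{\log(1/\ell)}-C-Ck.$$

With these constants, choose $\bar\ell$ so that $c\,c_0^4(\log1/\bar\ell)^\delta\ge2C$. This choice has the stated dependencies.

On $\mathcal G$, the first term on the right is at least $c\,c_0^4e^{\delta F}$, and half of this absorbs $C$. Off $\mathcal G$, we have $C\le Ck/\varepsilon_1^2$. Hence there are $c_1,C_1>0$, independent of $t$, with

$$F'+C_1k\ge c_1e^{\delta F}\,\mathbf 1_{\mathcal G}.$$

Let $H(t)=F(t)+C_1\int_{T_1}^tk$. Since $H-F$ is bounded, $H'\ge c_2e^{\delta H}\mathbf 1_{\mathcal G}$ for some $c_2>0$. Therefore

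$$c_2|\mathcal G|\le\int_{T_1}^Te^{-\delta H}H'\,dt\le\frac1\delta.$$

Thus $T<\infty$. ∎

## 5. The rescaled flow

The second main result of [RR], their Theorem 1.2, concerns Huxol's rescaled flow [Hu]:

$$\tau_g(u)=0,\qquad\partial_tg=P_g(\operatorname{Re}\Phi(u,g)).\tag{13}$$

Their proof uses an additional refined $H^2$ estimate. This too can be avoided.

**Theorem 6.** *Let $(u,g)$ be a maximal weak solution of* (13) *on $[0,T)$ with $E\le E_0$.*

1. *Suppose there are $C_1<\infty$ and $\bar\ell\in(0,1)$ such that, at all times, $\mathscr L\le C_1(\log1/\ell)^{1/2}$ for every simple closed geodesic of length $\ell\le\bar\ell$. Then $T=\infty$. This part needs neither* (P) *nor a curvature bound.*
2. *Let $N$ be as in Theorem 1 and let $c_0,\delta>0$. There is $\bar\ell>0$, with the same dependencies as there, such that the following holds. If the geodesics in one homotopy class satisfy $\ell\le\bar\ell$ and $\mathscr L\ge c_0(\log1/\ell)^{(1+\delta)/2}$ on some interval $[T_1,T)$, then $T<\infty$.*

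*Proof.* The function $\phi=|u_s|^2-|u_\theta|^2-2i\langle u_s,u_\theta\rangle$ representing $\Phi$ is now holomorphic, and $\psi$ is constant in $s$. Put $f=\log(1/\ell)$. For both types of domain, (6) gives

$$f'=\pi\psi/\ell^2.$$

*Part 1.* We may assume $\bar\ell\le\ell_0$. Write $\phi=\sum b_ne^{n\zeta}$, so that $\psi=2\pi\operatorname{Re}b_0$. For every $s$,

$$2\pi|b_n|e^{ns}\le\int_{S^1}|\phi|\le p+q.$$

Integrating over a unit interval at the appropriate end of the collar gives $|b_n|\le E_0e^{-|n|(X-1)}$. So for $|s|\le X/2$ we have $|\phi-b_0|\le Ce^{-X/2}\le C\ell^2$, and hence

$$|u_s|^2\ge\operatorname{Re}\phi\ge\frac{\psi}{2\pi}-C\ell^2.$$

It follows that $\mathscr L^2\ge X^2(\psi/2\pi-C\ell^2)$. Therefore $f'\le C(1+\mathscr L^2)\le C'f$ whenever $\ell\le\bar\ell$, with the same $C'$ for all homotopy classes.

Let $\ell_*$ be the smaller of $\bar\ell$ and the length of the shortest closed geodesic of $g(0)$. Gronwall's lemma gives $f(t)\le e^{C't}\log(1/\ell_*)$ in every class. So the metric cannot degenerate in finite time.

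*Part 2.* Apply Lemma 5, with $\Lambda=1$. For small $\ell$ the complement of $S$ is non-empty, and on it $0\le p\le\psi+\ell^2$. Hence

$$\mathscr L\le\sqrt{2E_0|S|}+2X\sqrt{\psi+\ell^2}.$$

This gives $f'\ge c\mathscr L^2-Cf$. For $\bar\ell$ small enough we get $f'\ge\frac12c\,c_0^2f^{1+\delta}$ on $[T_1,T)$, which forces $T<\infty$. ∎

## 6. The hypothesis (P)

### 6.1 Positive injectivity radius implies (P)

Suppose $\operatorname{inj}N\ge\iota>0$. Put $r=\min(\iota,\kappa^{-1/2})$ and $a=\min(r^2/2\pi,\,1/4\pi^2)$. Let $\gamma$ be a loop with $q=\int|\gamma'|^2<a$, and put $D=\int|\nabla_\theta\gamma'|^2$. Its length satisfies $L\le\sqrt{2\pi q}<r$.

The function $V=\frac12\operatorname{dist}(\gamma(0),\cdot)^2$ is smooth on the ball of radius $r$ about $\gamma(0)$. By Hessian comparison, $\operatorname{Hess}V\ge(\cot1)\,g_N\ge\frac12g_N$ there. Also $|dV|\le L/2$ along $\gamma$. Hence

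$$0=\int_{S^1}(V\circ\gamma)''\ge\frac q2-\frac L2\sqrt{2\pi D}\ge\frac q2-\pi\sqrt{qD}.$$

So $q\le4\pi^2D$, which proves (P).

### 6.2 The original proof relies on (P)

The quoted estimate [RR, Lemma 2.3] asserts that there are $\varepsilon_0,C>0$ such that maps on $[-Y,Y]\times S^1$ satisfy

$$q(s)\le C\,E(u)\,e^{-\operatorname{dist}(s,\mathcal A)}+C\int e^{-|s-x|}h(x)\,dx\qquad\text{when }\operatorname{dist}(s,\mathcal A)\ge1.$$

Here $\mathcal A$ consists of the points within distance $1$ of $\pm Y$, together with those $s$ for which $[s-1,s+1]\times S^1$ carries energy at least $\varepsilon_0$.

Apply this at $s=0$ to $u(s,\theta)=\gamma(\theta)$, where $q=\int|\gamma'|^2<\varepsilon_0$. It gives $q\le CYqe^{1-Y}+2CD$. Letting $Y\to\infty$ yields (P), with $a=\min(1,\varepsilon_0,1/(2C))$.

### 6.3 Without (P) the degeneration statements fail

A conformal diffeomorphism between surfaces is harmonic and has $\Phi=0$. It therefore gives a stationary solution of both (1) and (13), with $T=\infty$, which trivially satisfies the energy inequality.

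We give such solutions for every small $\ell$, with fixed $E_0$ and $\kappa$, and with $\mathscr L\ge\ell^{-1/2}$. For $\delta\in(0,1)$ and $c_0=1$ they satisfy the stretching hypotheses of [RR, Theorems 1.1 and 1.2(ii)]. So no threshold $\bar\ell$ with the dependencies claimed there exists.

**The cylinder, with one fixed target.** Let $N=\mathbb R\times S^1$ with metric $(1+x^2)^{-1/2}(dx^2+d\theta^2)$. It is complete, and its curvature $\frac12(1-x^2)(1+x^2)^{-3/2}$ is bounded. The map $u(s,\theta)=(s+2X,\theta)$ is a conformal diffeomorphism onto an annulus, and

$$E=2\pi\int_X^{3X}\frac{dx}{(1+x^2)^{1/2}}\le2\pi\log3,\qquad\mathscr L=\int_X^{3X}\frac{dx}{(1+x^2)^{1/4}}\ge\sqrt X\ge\ell^{-1/2}.$$

**Closed surfaces, with compact targets of non-positive curvature.** Let $(M,g)$ have a simple closed geodesic of small length $\ell$, and put $\rho=1/w$ on its collar. Choose a smooth, convex, non-decreasing function $\chi$ with $\max(x,0)\le\chi(x)\le\max(x,1)$. Define $\omega(s)$ by

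$$\log\frac{\omega}{\sqrt\ell}=\chi\Big(\log\frac{\rho}{\sqrt\ell}\Big).$$

Then $\sqrt\ell\le\omega\le\max(\rho,e\sqrt\ell)$. Since $\rho(\pm X)\ge1/\pi$, we have $\omega=\rho$ near the ends of the collar.

Let $N$ be $M$ with the metric $\omega^2(ds^2+d\theta^2)$ on the collar and $g$ elsewhere. As $\log\rho$ is convex, so is $\log\omega$, and hence $K_N\le0$. The identity map $(M,g)\to N$ is conformal, and

$$E=\operatorname{Area}(N)\le\operatorname{Area}(M,g)+4\pi^3e^2,\qquad\mathscr L\ge2X\sqrt\ell\ge\ell^{-1/2}.$$

The area of $(M,g)$ depends only on the genus. So even for compact targets, the threshold cannot depend on $N$ through $\kappa$ alone.
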